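# Mean displacement of a driven tracer in a one-dimensional symmetric lattice gas: the term after the square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tracer driven by a constant force through a one-dimensional symmetric lattice gas travels a distance $\sqrt{\alpha t}$ to leading order. We prove that its mean displacement is $\sqrt{\alpha t}+\gamma+O(t^{-\delta})$ for some $\delta>0$, at every concentration and every force, including infinite force. The constant $\gamma$ is expressed through convergent series of explicit integrals. For weak forces it is evaluated in elementary form and is negative. The proof uses no decoupling approximation. It rests on an exact linear equation for a weighted particle count and on a comparison with stationary systems.

## I. Introduction

Hard-core lattice gases are the simplest models of transport in crowded media. In one dimension particles cannot overtake, and the motion of a single particle is anomalous. Without a force, a tracer wanders a distance of order $t^{1/4}$ [1,2]. When a constant force acts on the tracer alone, the tracer compresses the gas ahead of it and depletes the gas behind it. Burlatsky, Oshanin, Moreau and Reinhardt [3], extending the analysis of an infinite force in [4], used a decoupling approximation to obtain

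$$\mathbb E X_t\simeq\sqrt{\alpha t},\tag{1}$$

with $\alpha$ the root of a transcendental equation. Landim, Olla and Volchan [5] proved the corresponding law of large numbers for $X_t/\sqrt t$.

Later work has concerned fluctuations and extensions of the leading term. Gaussian fluctuations were proved when a density step balances the force [6]. Leading-order fluctuations in the setting of [3] were computed at high density [7] and to second order in the force [8]. The prefactor in Eq. (1) was recently derived for general single-file systems [9]. Finite-time corrections are known to first order in the vacancy concentration [10], and for current–density correlations of the undriven gas [11]. To our knowledge, at general force and concentration the error in Eq. (1) has not been determined, even in order of magnitude.

Here we determine it. Let $p$ and $q=1-p$ be the jump rates of the tracer, and let $\rho$ be the concentration of the gas.

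**Theorem.** *Let $\frac12<p\le1$ and $0<\rho<1$. There is $\delta>0$ such that, as $t\to\infty$,*

$$\mathbb E X_t=\sqrt{\alpha t}+\gamma+O(t^{-\delta}),\tag{2}$$

*where $\alpha$ is the constant of [3] and $\gamma$ is given by Eq. (34). At fixed $\rho$, as $p-q\to0$,*

$$\gamma=-(p-q)\Big(\frac12-\frac1\pi\Big)\Big(\frac{1-\rho}{\rho}\Big)^2+o(p-q).\tag{3}$$

Thus Eq. (1) holds with a bounded error, although $X_t$ fluctuates on the scale $t^{1/4}$. By Eq. (3), this order of error cannot be improved in general. The constant arises at second order in the fluctuations, where two contributions of order $\log t$ cancel.

Several ingredients have precedents. Heat-kernel martingale identities, and heat equations with a source at a free boundary, have been used for the Atlas model of Brownian particles [12,13]. A Volterra equation for the fluctuations of a Stefan front appears in [14]. Gap variables were used for the present model in [5], and the control of sign changes under a coupling goes back to Liggett [15].

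Section II describes the model, and Section III derives the basic equations. Section IV analyzes them to second order and proves the theorem. Section V checks the formula for $\gamma$ against the dense-gas solution, and Section VI concludes.

## II. The model.

Put $f=p-q$ and $c=1-\rho$. Initially the tracer is at $0$, and the other sites of $\mathbb Z$ are occupied independently with probability $\rho$. The positions $Y_i(t)$ are labeled in increasing order, with $Y_0=X$. Each particle has two Poisson clocks, for jumps to the right and to the left. Their rates are $\frac12,\frac12$ for a bath particle and $p,q$ for the tracer. Jumps onto occupied sites are suppressed.

The gaps are $\omega_i=Y_{i+1}-Y_i-1$. Those with $i\ge0$ lie on the right of the tracer, and the others on the left. A ring moves one vacancy from a gap, if it is nonempty, to an adjacent gap. Initially the gaps are independent, with $\mathbb P(\omega_i\ge j)=c^j$.

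We use *reference systems* $\tilde\omega$, indexed by an activity $\mu\in(0,p)$.

* If $\mu<q$, the rules are unchanged. The initial gaps are independent, with $\mathbb P(\tilde\omega_i\ge j)$ equal to $(\mu/p)^j$ on the right and $(\mu/q)^j$ on the left.
* If $\mu\ge q$, there are no particles on the left. The right gaps have the law just given, and the left clock of the tracer has extra rings at rate $\mu-q$.

In both cases the law of the gaps is stationary, by detailed balance. All systems share the same clocks, and $\omega_i(0)$ and $\tilde\omega_i(0)$ are generated monotonically from the same uniform variable.

**Lemma 1.** *At no time are there $i<j$ with $\omega_i>\tilde\omega_i$ and $\omega_j<\tilde\omega_j$. For $\mu\ge q$ only right gaps are considered.*

*Proof.* Initially $e=\omega-\tilde\omega$ has one sign on each side. The forbidden pattern would require $\mu/q<c<\mu/p$, which is impossible.

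A common ring changes $e$ only if exactly one system moves. One entry of $e$ then moves a unit toward zero, and this unit is added to an adjacent entry. That cannot place a positive entry to the left of a negative one. For $\mu\ge q$, rings of the tracer only lower $e_0$ or move it toward zero, which is also harmless.

Particles whose clocks are silent up to a given time cut the system into finite pieces, so we may argue ring by ring. ∎

**Notation.** We write $\langle u\rangle=1+|u|$. The centered Gaussian density of variance $v$ is $g_v$, convolution with it is $P_v$, and $g=g_1=\Phi'$.

Times lie in $[0,T]$, where the horizon $T\ge2$ is arbitrary. Adapting a notation of [16], we write $Z\prec b$, or $Z=O_\prec(b)$, if $\|Z\|_m\le C_{m,\epsilon}T^\epsilon b$ for all $m$ and all $\epsilon>0$, uniformly in the parameters. Our variables have polynomially bounded moments. Hence $Z\prec b$ is equivalent to $|Z|\le T^\epsilon b$ for every $\epsilon>0$ *with overwhelming probability* (w.o.p.), meaning outside an event of probability smaller than every power of $1/T$.

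Such bounds can be added, integrated, multiplied, and imposed on polynomially many variables at once. For example, $\sup_{t\le T}|X_t|\le T^2$ w.o.p.

## III. Definitions and basic equations.

### A. The weighted height.

Give the weight $w=2p$ to the right of the tracer and $w=2q$ to its left. For $y\in\mathbb Z+\frac12$ put

$$h_t(y)=\operatorname{sgn}(y-X_t)\,w\,\Big(\tfrac12+\#\{\text{bath particles between }X_t\text{ and }y\}\Big).$$

Let $H_t$ be the linear interpolation of $h_t$. It is nondecreasing and $2$-Lipschitz, with $H_t(X_t)=f/2$ and $H_t(Y_i)=wi$ for $i\ne0$. A jump changes $h$ only at the bond that it crosses.

With $\nabla^2$ the lattice Laplacian,

$$dh_t(y)=\tfrac12\nabla^2h_t(y)\,dt-\tfrac f2\,\mathbf 1\{|y-X_t|=\tfrac12\}\,dt+dM_t(y),\tag{4}$$

where the $M(y)$ are martingales without common jumps. Away from the tracer this is the usual equation for symmetric exclusion. At $y=X\pm\frac12$, let $o_\pm\in\{0,1\}$ be the occupation of the site $X\pm1$. The two drifts are $-p(1-o_+)$ and $q(1-o_-)$, while $\frac12\nabla^2h$ equals $po_+-\frac12$ and $\frac12-qo_-$. The difference is $-f/2$ in both cases. Thus the weights remove the unknown occupations next to the tracer.

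Write $d\langle M(y)\rangle_t=S_t(y)\,dt$, so that $0\le S\le2$. Away from the tracer, $S=w^2/2$ if exactly one end of the bond is occupied, and $S=0$ otherwise. For predictable $K$ and $m\ge2$, Kunita's inequality [17] gives

$$\mathbb E\Big|\sum_y\int K\,dM(y)\Big|^m\le C_m\,\mathbb E\Big[\Big(\int\sum_yK^2dr\Big)^{m/2}+\int\sum_y|K|^mdr\Big].\tag{5}$$

In particular, the $j$th space derivative of $g_v$ with a predictable center, integrated over a time block on which $1\le u\le v\le2u$, gives a term $\prec u^{1/4-j/2}$.

**Lemma 2.** *For $\ell\ge1$ and $s\le t$,*

$$P_\ell H_t(x)=P_{t-s+\ell}H_s(x)-f\!\int_s^t\! g_{t-r+\ell}(x-X_r)\,dr+\sum_y\!\int_s^t\! g_{t-r+\ell}(x-y)\,dM_r(y)+O_\prec(\ell^{-1/2}).\tag{6}$$

*Proof.* Let $\tilde g_v$ be $g_v$ convolved with the unit tent function. Then

$$P_vH(x)=\sum_y\tilde g_v(x-y)h(y),\qquad\partial_vP_vH(x)=\tfrac12\sum_yg_v(x-y)\nabla^2h(y).$$

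Apply Eq. (4) to $P_vH_r(x)$ with $v=t-r+\ell$. The Laplacians leave $\frac12\sum_y(\tilde g_v-g_v)(x-y)\nabla^2h(y)$. This is $O(v^{-3/2})$, by one summation by parts and the Lipschitz bound. The source is $-fg_v(x-X_r)+O(v^{-3/2})$. Replacing $\tilde g$ by $g$ in the martingale costs $O_\prec(\ell^{-3/4})$. Now integrate in $r$. ∎

For $\ell=1$ the martingale in Eq. (6) is $\prec\langle t-s\rangle^{1/4}$. The first three terms of that equation vary by $O_\prec(1)$ over a unit cell in $(x,t)$, because the number of crossings of a bond in unit time is dominated by a Poisson variable. The bound on their combination therefore holds w.o.p. simultaneously for all $t\in[s,T]$ and $|x|\le T^2$.

### B. The self-similar profile.

Let $\psi(z)=z\Phi(z)+g(z)$. Define $\kappa>0$, $\rho_\pm$ and $\lambda$ by

$$\rho_\pm=\frac{\rho\,g(\kappa)}{\psi(\mp\kappa)},\qquad p(1-\rho_+)=q(1-\rho_-)=\lambda.\tag{7}$$

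Since $\psi(\mp\kappa)/g(\kappa)=\int_0^\infty se^{\mp\kappa s-s^2/2}ds$, the density $\rho_+$ increases with $\kappa$ from $\rho$ to $\infty$, while $\rho_-$ decreases from $\rho$ to $0$. So $\kappa$ exists and is unique, and $\lambda<q$ if $q>0$. In the notation of [3], $\psi(\mp\kappa)/g(\kappa)=1\mp\alpha I_\pm$ with $\alpha=\kappa^2$, and Eq. (7) is Eq. (41) of that paper.

Put $x_t=\kappa\sqrt t$ and $\xi_t=X_t-x_t$. With the upper signs and $w=2p$ for $x\ge x_t$, and the lower signs and $w=2q$ for $x\le x_t$, define

$$\bar H_t(x)=w\rho\Big[x-x_t\,\frac{\psi(\mp x/\sqrt t)}{\psi(\mp\kappa)}\Big],\qquad\bar\rho(x,t)=\rho\Big[1\pm\kappa\,\frac{\Phi(\mp x/\sqrt t)}{\psi(\mp\kappa)}\Big].\tag{8}$$

Then $\bar H_0(x)=w\rho x$ and $\partial_x\bar H=w\bar\rho$. The function $\bar H$ solves the heat equation away from $x_t$ and vanishes at $x_t$. Its slope jumps there by $2(p\rho_+-q\rho_-)=2f$. Hence

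$$\bar H_t(x)=P_t\bar H_0(x)-f\int_0^tg_{t-r}(x-x_r)\,dr.\tag{9}$$

With $B=p\rho_++q\rho_-$,

$$\bar H_t(x_t+z)=L(z)+O(z^2/\sqrt t),\qquad L(z)=Bz+f|z|.\tag{10}$$

The local activity $\Lambda=\frac w2(1-\bar\rho)$ increases in $x$ from $qc$ to $pc$. It equals $\lambda$ at $x_t$ and is $Ct^{-1/2}$-Lipschitz. The noise strength $\sigma=w^2\bar\rho(1-\bar\rho)$ has one-sided limits $\sigma_\pm$ at $x_t$, with

$$\sigma_++\sigma_-=4\lambda B,\qquad\sigma_+-\sigma_-=4\lambda f.\tag{11}$$

### C. The linearized equation.

Define

$$A=\partial_xP_1\bar H_0(\kappa)=2\rho\,[q+f\Phi(\kappa)],\qquad k(t,s)=-fg'_{t-s}(x_t-x_s)\ge0.\tag{12}$$

We shall often use $x_t-x_s\le\kappa(t-s)/\sqrt t$. It gives $k(t,s)\le C[t(t-s)]^{-1/2}$. Also, $k(t,s)=t^{-1}k(1,s/t)$.

Apply $\partial_xP_\ell$ to Eq. (9) at $(\kappa,1)$ and let $\ell\to0$. This gives $B=A+\int_0^1k(1,s)\,ds$. The linearized operator is therefore

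$$\mathcal Ly(t)=Ay_t+\int_0^tk(t,s)(y_t-y_s)\,ds=By_t-\int_0^tk(t,s)y_s\,ds.\tag{13}$$

On locally bounded functions its inverse is

$$\mathcal L^{-1}y(t)=\int_0^1y_{ts}\,\nu(ds),\qquad\nu=\sum_{j\ge0}B^{-j-1}k^{*j}.\tag{14}$$

Here $k^{*j}$ is the $j$-fold multiplicative convolution of the measure $k(1,s)\,ds$. The positive measure $\nu$ has mass $1/A$ and an atom $1/B$ at $1$. Since $\nu=B^{-1}(\delta_1+k*\nu)$, we have $\nu([1-u,1))\le C\sqrt u$.

Extend $k(t,r)$ by zero to $r>t$. The bound $|\partial_tk(t,r)|\le Ct^{-1/2}(t-r)^{-3/2}$ yields

$$\int|k(t,r)-k(s,r)|\,dr\le C\sqrt{(t-s)/t},\qquad s\le t.\tag{15}$$

Let $W_0$ be a two-sided Brownian motion with $W_0(0)=0$ and variance $\sigma(x,0)$ per unit length. Let $\mathcal W$ be an independent space-time white noise. Set

$$W_t(x)=P_tW_0(x)+\int_0^t\!\!\int g_{t-r}(x-y)\sqrt{\sigma(y,r)}\,\mathcal W(dy\,dr),\qquad N_t=W_t(x_t),\qquad\Xi=-\mathcal L^{-1}N.\tag{16}$$

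The kernels of $-\Xi_1$ with respect to $dW_0$ and $\sqrt\sigma\,\mathcal W$ are

$$\Psi_0(x)=\int\big[\Phi(\kappa-x/\sqrt s)-\mathbf 1_{x<0}\big]\nu(ds),\qquad\Psi(x,r)=\int_{(r,1]}g_{s-r}(x_s-x)\,\nu(ds).\tag{17}$$

Finally, put $D(u)=\mathbb E(\Xi_1-\Xi_{1-u})^2$. By the Itô isometry and scaling, $D$ is an explicit quadratic integral of these kernels against $\sigma$.

## IV. Solution of the dynamic equations.

### A. A first bound on the displacement.

**Lemma 3.** *For $|x|\le T^{3/4}$ we have $H_t(x)-\bar H_t(x)\prec T^{3/8}$. Moreover, $\xi_t\prec T^{3/8}$.*

*Proof.* Put $V(x,t)=P_t\bar H_0(x)-f\int_0^tg_{t-r}(x-X_r)\,dr$. Fix a small $\epsilon>0$. By Lemma 2 and the independence of the initial occupations, w.o.p.

$$|H_t(x)-V(x,t)|\le T^\epsilon(T^{1/4}+|x|^{1/2})\qquad\text{for all }t\le T,\ |x|\le T^2.\tag{18}$$

We work on this event. We have $V=\bar H_0+O(\sqrt T)$ and $H_t(X_t)=f/2$, and $X_t\ge0$ if $q=0$. These facts give $|X_t|\le C\sqrt T$. Hence $|V(X_t,t)|\le K:=CT^{1/4+\epsilon}$.

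Let $\Delta=2K/\rho$, and suppose that $\xi$ first reaches or exceeds $\Delta$ at a time $\tau\le T$. Then $X_\tau-X_r\ge x_\tau-x_r\ge0$ for $r<\tau$. By Eq. (9) and $\bar H_\tau(x_\tau)=0$,

$$V(X_\tau,\tau)\ge P_\tau\bar H_0(X_\tau)-P_\tau\bar H_0(x_\tau)\ge\rho\Delta=2K,$$

because $\partial_xP_\tau\bar H_0\ge\rho$ on $[0,\infty)$. This is a contradiction, so $\xi<\Delta$. If $q=0$, then $X$ is nondecreasing, and the same argument with reversed inequalities gives $\xi>-\Delta$.

The function $V(x,t)-\bar H_t(x-\Delta)$ is bounded, continuous and initially nonnegative. It is a supersolution of the heat equation off the closed graph of $X$. On that graph it is at least $-K$, since $\xi<\Delta$. The minimum principle gives $V-\bar H\ge-K-2\Delta$ everywhere.

On the other hand, $\int(V-\bar H)\,dx=0$. Outside $|x|\le T^{1/2+\epsilon}$, the function $V-\bar H$ is $O(1)$ both uniformly and in $L^1$. Its $L^1$ norm is therefore at most $CT^{3/4+2\epsilon}$. By Eq. (18), $H_t-\bar H_t$ has $L^1$ norm at most $CT^{3/4+3\epsilon}$ on $|x|\le T^{1/2+\epsilon}$. Being Lipschitz, it is bounded there by $CT^{3/8+2\epsilon}$. For larger $|x|$, Eq. (18) suffices.

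For $q>0$ the slope of $\bar H$ is bounded below, so evaluation at $X_t$ bounds $\xi_t$. ∎

### B. Local equilibrium.

Put $\theta_t=T^{3/16}t^{-1/4}$. Let $Q_t(z)$ be the sum of $S_t(y)$ over the bonds between $X_t$ and $X_t+z$, taken with the sign of $z$.

**Lemma 4.** *For $|z|\le T^{5/8}$,*

$$H_t(X_t+z)-\bar H_t(x_t+z)\prec\langle z\rangle^{1/2}+|z|\theta_t,\tag{19}$$

$$Q_t(z)-\int_0^z\sigma(x_t+z',t)\,dz'\prec\langle z\rangle^{1/2}+|z|\theta_t.\tag{20}$$

*For $1\le\ell\le T^{1/4}$,*

$$\mathbb E\,P_\ell H_T(X_T)=f\sqrt{2\ell/\pi}+O_\prec(\ell^{-1/2}+\ell^{1/2}T^{-1/16}).\tag{21}$$

*Proof.* The left sides of Eqs. (19) and (20) are $O(\langle z\rangle)$, so we may assume $\theta_t\le T^{-2\epsilon}$. If $q=0$, we consider only the right side of the tracer, since $h$ and $S$ vanish on the left.

Define $\bar Y_i$, for real $i$, by $\bar H_t(\bar Y_i)=wi$, with $\bar Y_0=x_t$. Lemma 3 gives $Y_i-\bar Y_i\prec T^{3/8}$ for $|i|\le T^{2/3}$. Also,

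$$\partial_i\bar Y_i-1=\frac{\Lambda}{w/2-\Lambda},$$

which is the mean gap of a reference system of activity $\Lambda$.

Starting at the tracer, divide the gaps into blocks of $R=\lceil T^{3/16}t^{1/4}\rceil$ consecutive gaps. Then $R\theta_t\asymp T^{3/8}\ge\sqrt R$. Over a block and its two neighbors, $\Lambda$ varies by $O(R/\sqrt t)=O(\theta_t)$.

For a given block, let $\Lambda_*$ be the value of $\Lambda$ at its left end. Take reference systems $\tilde\omega^\pm$ of activities $\Lambda_*\pm T^\epsilon\theta_t$, with $\tilde\omega^-=0$ if the lower activity is not positive. These systems exist on the required blocks:

* If $q>0$ and the block lies on the left or next to the tracer, both activities are less than $q$, because $\lambda<q$.
* If $q=0$, the block next to the tracer has $\tilde\omega^-=0$.
* In all other cases both neighbors lie on the right.

On the neighboring block to the right, $\sum(\omega_i-\tilde\omega^+_i)$ is at most $-C^{-1}T^\epsilon R\theta_t+O_\prec(T^{3/8})$. It is thus negative w.o.p., and some term is negative. Lemma 1 gives $\omega\le\tilde\omega^+$ on the given block. Using the left neighbor in the same way, we find that w.o.p.

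$$\tilde\omega_i^-\le\omega_i\le\tilde\omega_i^+\qquad\text{throughout the block}.\tag{22}$$

The reference gaps are independent and geometric. Sum Eq. (22) over the gaps between the labels $0$ and $i$. Each complete block contributes an error $\prec\sqrt R+R\theta_t$. Hence, up to $O_\prec(\langle i\rangle^{1/2}+|i|\theta_t)$:

* the distance $Y_i-X_t$ equals $\bar Y_i-x_t$;
* the number of nonempty gaps equals $|\int_0^i(1-\bar\rho(\bar Y_j,t))\,dj|$.

Choose $i$ to be the last particle met on going from $X_t$ to $X_t+z$. Single gaps are $\prec1$, so the first statement gives Eq. (19). Each nonempty gap contributes $w^2$ to $|Q_t|$, apart from $O(1)$ at the ends, and $dj=\bar\rho\,dx$. The second statement therefore gives Eq. (20).

For $t=T$ and $|z|\le T^{1/4}$, the value $H_T(X_T+z)$ is a monotone function of the gaps in one block adjacent to the tracer. In a reference system the occupations seen from the tracer are independent. For $z\ge\frac12$, its mean heights at $+z$ and $-z$ are

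$$2(p-\mu)z+\mu\qquad\text{and}\qquad-2(q-\mu)z-\mu.$$

For $|z|\le\frac12$ the height is $f/2+z$. By Eq. (22), the even part of $\mathbb EH_T(X_T+z)$ is $f\max(|z|,\frac12)+O_\prec(\langle z\rangle T^{-1/16})$. Integration against $g_\ell$ gives Eq. (21). ∎

**Lemma 5.** *For $T/2\le s\le t\le T$ and $u=t-s$, we have $\xi_t-\xi_s\prec\langle u\rangle^{1/4}+u^{1/2}T^{-1/16}$.*

*Proof.* For $u\ge T^{7/8}$ use Lemma 3. Otherwise, let $\Delta$ be $T^{3\epsilon}$ times the asserted bound, rounded up to an integer. Then $x_t-x_s=o(\Delta)$. By Eqs. (10) and (19), and by the Lipschitz bound for large $z$,

$$H_s(X_s+z)=L(z)+O_\prec\big(\langle z\rangle^{1/2}+|z|T^{-1/16}+z^2T^{-1/2}\big).$$

Put $Z_r=X_r-X_s$ and $\Gamma_v(z)=\int_1^{v+1}g_{v'}(z)\,dv'$. The function $\Gamma_v$ is even, decreasing in $|z|$ and $1$-Lipschitz, and $P_{v+1}L=L+f\Gamma_v+O(1)$.

Evaluate Eq. (6), with $\ell=1$, at the tracer. For any fixed $C'$, w.o.p. and for all $r\in[s,t]$ with $|Z_r|\le C'\Delta$,

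$$L(Z_r)+f\Gamma_{r-s}(Z_r)-f\int_s^rg_{r-r'+1}(Z_r-Z_{r'})\,dr'=o(\Delta).$$

If $Z_r=\Delta$, the integral is at most $\Gamma_{r-s}(0)$, so the left side is at least $B\Delta$. Hence $Z$ stays below $\Delta$.

If $q=0$, then $Z\ge0$. If $q>0$, consider the first time that $Z_r=-C'\Delta$, with $C'$ a large integer. The integral is then at least $\Gamma_{r-s}((C'+1)\Delta)$. The left side is at most $-(B-f)C'\Delta+f\Delta$. Since $B-f=2q\rho_->0$, this is again a contradiction. ∎

### C. Linearization around the front.

Take the horizon $T=t\ge2$ and $1\le\ell\le t$. Equation (6), with $s=0$ and $x=X_t$, reads

$$P_\ell H_t(X_t)=F(\xi)+P_{t+\ell}(\mathbb EH_0-\bar H_0)(X_t)+\mathcal Z(X_t)+O_\prec(\ell^{-1/2}),\tag{23}$$

where

$$F(\xi)=P_{t+\ell}\bar H_0(x_t+\xi_t)-f\int_0^tg_{t-s+\ell}(x_t-x_s+\xi_t-\xi_s)\,ds,$$

$$\mathcal Z(x)=P_{t+\ell}(H_0-\mathbb EH_0)(x)+\sum_y\int_0^tg_{t-r+\ell}(x-y)\,dM_r(y).$$

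By Eqs. (9) and (10), $F(0)=f\sqrt{2\ell/\pi}+O(\ell/\sqrt t)$.

The linear part of $F$ is $\mathcal L\xi(t)$, up to an integral of $\xi$ against a signed measure of total variation $O(\sqrt{\ell/t})$. Indeed, the cutoff changes $A$ by $O(\ell/t)$, and it changes $k(t,t-u)$ by at most $Ct^{-1/2}\min(u^{-1/2},\ell u^{-3/2})$.

For $|x|\ge\frac12$, the function $\mathbb EH_0-\bar H_0$ equals $pc$ on the right and $-qc$ on the left. The second term on the right of Eq. (23) is therefore $a+O(\langle\xi_t\rangle/\sqrt t+\ell/t)$, where

$$a=c\,[p\Phi(\kappa)-q\Phi(-\kappa)].\tag{24}$$

The point $X_t$ depends on the whole history, so $\mathcal Z(X_t)$ need not be centered. We compare it with the centered variable

$$n^\ell_t=P_{t+\ell}(H_0-\mathbb EH_0)(x_t)+\sum_y\int_0^tg_{t-r+\ell}(x_t+\xi_{r-}-y)\,dM_r(y).\tag{25}$$

Let $\hat n_t^\ell$ be the same expression with both kernels differentiated in space. By Eq. (5), $\hat n_t^\ell\prec\ell^{-1/4}$.

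**Lemma 6.** *Suppose that $\xi_r-\xi_{r'}\prec\Omega(u)$ whenever $u\ge1$ and $\max(0,t-u)\le r,r'\le t$. Assume that $\Omega$ is nondecreasing, $\Omega(u)\ge u^{1/4}$ and $\Omega(2u)\le2\Omega(u)$. Then, with maxima over $\ell\le u\le2t$,*

$$\mathcal Z(X_t)=n_t^\ell+O_\prec\big(\max\Omega(u)u^{-1/4}\big),$$

$$\mathcal Z(X_t)=n_t^\ell+\xi_t\hat n_t^\ell-n_t'+O_\prec\big(\max\Omega(u)^2u^{-3/4}\big),$$

*where $n'_t$ is a centered stochastic integral.*

*Proof.* Split the time integral into $O(\log t)$ blocks on which $u\le t-r+\ell\le2u$. On a block starting at $r_0$, replace $X_t$ by $X_{r_0}+j$, with $j$ a deterministic integer. The integrand is then predictable.

Expand the kernel around $x_t+\xi_{r-}-y$. The displacement is $z_j+\xi_{r_0}-\xi_{r-}$, where $z_j=j-x_t+x_{r_0}$. By Eq. (5) and the integral form of Taylor's formula, the remainder of order $d=1,2$ is

$$\prec(|z_j|+\Omega(u))^d\,u^{1/4-d/2}.$$

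A union bound lets us insert $j=X_t-X_{r_0}$, for which $z_j=\xi_t-\xi_{r_0}\prec\Omega(u)$. The linear term then has the factor $\xi_t-\xi_{r-}$. Its two parts give $\xi_t\hat n_t^\ell$ and $-n_t'$.

The initial term is a sum of independent bounded variables. It is treated in the same way, with $u=t$ and $\xi_0=0$. ∎

Write $n=n^1$ and $\zeta=-\mathcal L^{-1}n$. Return to a general horizon, and let $s\le s'$ and $u=s'-s$, with $s'\ge1$. In the variable $z=y-X_{r-}$, the martingale part of $n_{s'}-n_s$ has the deterministic kernel

$$K_r(z)=g_{s'-r+1}(x_{s'}-x_r-z)-\mathbf 1_{r<s}\,g_{s-r+1}(x_s-x_r-z).$$

Let $v$ be the smallest variance present. Each Gaussian is centered within $\kappa$ standard deviations of $z=0$. For $v\ge\langle u\rangle$ their difference gains a factor $u/v$. Thus

$$\int|\partial_z(K_r^2)|\,\langle z\rangle^bdz\le C\min(1,\langle u\rangle/v)^2\,v^{b/2-1},\qquad0\le b\le1.\tag{26}$$

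The coefficients of the initial occupations in $n_s$ are $w$ times the averages of $\Phi((x_s-x)/\sqrt{s+1})-\mathbf 1_{x<0}$ over unit intervals. Their increment has $\ell^2$ norm $O(\langle u\rangle^{1/4})$. Together with Eqs. (5) and (26), this gives $n_{s'}-n_s\prec\langle u\rangle^{1/4}$. For $s'\le1$ the bound is immediate.

By Eqs. (13)–(15),

$$B(\zeta_{s'}-\zeta_s)=-(n_{s'}-n_s)+\int n_r\,\pi_{s,s'}(dr),\qquad\|\pi_{s,s'}\|\le C\sqrt{u/s'},\tag{27}$$

where $\pi_{s,s'}$ is a deterministic signed measure on $[0,s']$. Hence $\zeta_{s'}-\zeta_s\prec\langle u\rangle^{1/4}$. The same identity, with the same measure, relates $\Xi$ to $N$.

**Lemma 7.** *We have $\xi_t-\zeta_t\prec1$ and $\xi_t-\xi_s\prec\langle t-s\rangle^{1/4}$.*

*Proof.* Suppose that, for some $\chi\in[\frac1{16},\frac38]$ and all horizons,

$$\xi_t-\xi_s\prec\langle t-s\rangle^{1/4}+T^\chi.$$

Lemma 3 gives this for $\chi=\frac38$. Take $T=t$. By Lemma 5, the hypothesis of Lemma 6 holds with

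$$\Omega(u)=u^{1/4}+\min(t^\chi,u^{1/2}t^{-1/16}),\qquad\text{so that}\qquad\Omega(u)^2u^{-1/2}\le Ct^{\chi-1/16}.$$

Use Eq. (23) with $\ell=1$. Its left side and $F(0)$ are $O(1)$. The quadratic remainder of $F$ is

$$\prec t^{-1/2}\Omega(t)^2+\int_0^t\langle u\rangle^{-3/2}\Omega(\langle u\rangle)^2du\prec t^{\chi-1/16}.$$

The other errors, including the first one in Lemma 6, obey the same bound, because $\Omega(u)\ge u^{1/4}$. Thus $\mathcal L\xi(t)+n_t\prec t^{\chi-1/16}$ for $t\ge2$. This quantity is $\prec1$ for $t\le2$.

Equation (14) gives $\xi_t-\zeta_t\prec T^{\chi-1/16}$ for any horizon $T\ge t$. In view of the increments of $\zeta$, the hypothesis now holds with $\chi-\frac1{16}$. Six such steps prove the lemma. ∎

### D. Equation for the mean displacement.

Put $\hat N_t^\ell=\partial_xP_\ell W_t(x_t)$. We first identify the second moments that enter the expansion.

**Lemma 8.** *With horizon $T=t$,*

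$$\mathbb E(\xi_t-\xi_{t-u})^2=\sqrt t\,D(u/t)+O_\prec\big(\langle u\rangle^{1/4}+\langle u\rangle^{1/2}t^{-1/16}\big),\tag{28}$$

$$\mathbb E\,\xi_t\hat n_t^\ell=\mathbb E\,\Xi_t\hat N_t^\ell+O_\prec\big(\ell^{-1/4}+t^{-1/16}\big).\tag{29}$$

*Proof.* By Lemma 7 we may replace $\xi$ by $\zeta$.

The martingale part of $n_{s'}-n_s$ has variance $\int\mathbb E\int K_r^2\,dQ_r\,dr$. Integrate by parts in $z$ and apply Eqs. (20) and (26). The region $|z|>T^{5/8}$ is negligible. Replacing $dQ_r$ by $\sigma(x_r+z,r)\,dz$ then costs

$$\prec\int_0^{s'}\min(1,\langle u\rangle/v)^2\,(v^{-3/4}+v^{-1/2}\theta_r)\,dr\le C\big(\langle u\rangle^{1/4}+\langle u\rangle^{1/2}\theta_{s'}\big),$$

where $u=s'-s$. The variance of the initial part is a Riemann sum, with error $O(1)$.

The resulting integrals give the variance of the increment of $P_1W_s(x_s)$, and $\|P_1W_s(x_s)-N_s\|_2\le C$. Therefore

$$\mathbb E(n_{s'}-n_s)^2-\mathbb E(N_{s'}-N_s)^2\prec\langle u\rangle^{1/4}+\langle u\rangle^{1/2}\theta_{s'}.\tag{30}$$

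By polarization, $\mathbb En_sn_{s'}-\mathbb EN_sN_{s'}\prec t^{7/16}$ for all $s,s'\le t$.

Now square Eq. (27), with $s'=t$. Equation (30) handles the first square. The terms containing $\pi$ differ from their Gaussian counterparts by $O_\prec(t^{7/16}\sqrt{u/t})$. Since $\mathbb E(\Xi_t-\Xi_{t-u})^2=\sqrt tD(u/t)$ by scaling, Eq. (28) follows.

For $\mathbb En_s\hat n_t^\ell$, the kernel is the product of a Gaussian of variance $v=s-r+1$ and the derivative of one of variance $v'=t-r+\ell$. The analogue of Eq. (26) has right side $Cv^{(b-1)/2}/v'$. The replacement error is thus

$$\prec\int_0^s\frac{v^{-1/4}+\theta_r}{v'}\,dr\prec\ell^{-1/4}+t^{-1/16}.$$

The initial Riemann sum has error $O(t^{-1/2})$. Replacing $P_1W_s(x_s)$ by $N_s$ costs $C\|\hat N_t^\ell\|_2=O(\ell^{-1/4})$. Integration against $\nu$ gives Eq. (29). ∎

Now take $\ell=t^{1/12}$ and expand Eq. (23) to second order, with $\Omega(u)=u^{1/4}$. Since $\bar H_0''=2f\rho\,\delta_0$, the quadratic part of $F$ is

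$$f\rho\,g_{t+\ell}(x_t)\,\xi_t^2-\frac f2\int_0^tg''_{u+\ell}(x_t-x_{t-u})\,(\xi_t-\xi_{t-u})^2du.$$

The cubic remainder is

$$\prec t^{-1/4}+\int_0^t(u+\ell)^{-2}\langle u\rangle^{3/4}du\prec\ell^{-1/4}.$$

The second remainder in Lemma 6 is also $\prec\ell^{-1/4}$.

Take expectations. The terms $n_t^\ell$ and $n_t'$ disappear. By Eq. (21), the left side of Eq. (23) cancels $F(0)$ up to $O_\prec(\ell^{-1/2}+\ell^{1/2}t^{-1/16})$. The errors in Lemma 8 contribute $O_\prec(\ell^{-1/4}+t^{-1/16})$. All errors are thus $\prec t^{-1/48}$, and scaling gives

$$\mathcal L[\mathbb E\xi](t)=G(\ell/t)+O_\prec(t^{-1/48}).\tag{31}$$

Here, with $d_u=\kappa(1-\sqrt{1-u})$,

$$G(\eta)=U_\eta-a-f\rho\,g(\kappa)D(1)+\int_0^1\Big[J_\eta(u)+\frac f2\,g''_{u+\eta}(d_u)D(u)\Big]du,\tag{32}$$

and the two parts of $-\mathbb E\,\Xi_1\hat N_1^\eta$ are given by

$$U_\eta=\int\Psi_0(x)\,g_{1+\eta}(\kappa-x)\,\sigma(x,0)\,dx,\qquad J_\eta(u)=\int\Psi(x,1-u)\,g'_{u+\eta}(\kappa-x)\,\sigma(x,1-u)\,dx.\tag{33}$$

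### E. Closed-form expression for $\gamma$.

**Lemma 9.** *As $\eta\to0$, we have $G(\eta)=A\gamma+O(\eta^{1/5})$, where*

$$\boxed{\;\gamma=\frac1A\Big\{U_0-a-f\rho\,g(\kappa)D(1)+\frac{f\lambda}{\pi B}\Big(2-\frac\pi2\Big)+\int_0^1\Big[J_0(u)+\frac f2\,g''_u(d_u)D(u)\Big]du\Big\}.\;}\tag{34}$$

*The integrand is $O(u^{-3/4})$.*

*Proof.* We first show that

$$D(u)=\frac{2\lambda}B\sqrt{\frac{2u}\pi}+O(u^{3/4}).\tag{35}$$

By Eq. (27), $B(\Xi_1-\Xi_{1-u})$ equals $-(N_1-N_{1-u})$ up to $O(u^{1/2})$ in $L^2$. In $N_1-N_{1-u}$, the initial condition and the noise before time $1-u^{2/3}$ contribute $O(u^{1/2})$ in $L^2$.

For later noise times $r$, move the center of each Gaussian $g_v$ to $x_r$. The shift is $O(v)$, so the total cost is again $O(u^{1/2})$ in $L^2$. Replacing $\sigma(x_r+z,r)$ by $\sigma_{\operatorname{sgn}z}$ then changes the variance by $O(u)$. The kernel is now even in $z$, and

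$$\int_0^\infty\!\!\int\big(g_v-\mathbf 1_{v>u}\,g_{v-u}\big)^2dz\,dv=\sqrt{2u/\pi},$$

with the range $v>u^{2/3}$ contributing $O(u)$. Equation (11) gives Eq. (35).

Next we show that, uniformly in $\eta\in[0,1]$,

$$J_\eta(u)=\frac{f\lambda}{\pi B}\,\frac{2\sqrt u}{\sqrt{u+\eta}\,(2u+\eta)}+O(u^{-1/2}).\tag{36}$$

Apart from the atom of $\nu$ at $1$, the function $\Psi(\cdot,1-u)$ has $L^1$ norm $O(\sqrt u)$. This part contributes $O(u^{-1/2})$.

For the atom, put $x=\kappa+z$. For $u\le\frac12$ we have $\sigma(\kappa+z,1-u)=\sigma_{\operatorname{sgn}z}+O(|z|+u)$, except on an interval of length $O(u)$ next to $z=0$. These errors also contribute $O(u^{-1/2})$. What remains is

$$\frac{\sigma_+-\sigma_-}B\int_0^\infty\frac z{u+\eta}\,g_{u+\eta}(z)g_u(z)\,dz,$$

which is the main term of Eq. (36).

We also have $g''_{u+\eta}(d_u)=-(2\pi)^{-1/2}(u+\eta)^{-3/2}(1+O(u))$. By Eqs. (35) and (36), the integrand in Eq. (32) equals

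$$\frac{f\lambda}{\pi B}\,\frac{\eta\sqrt u}{(u+\eta)^{3/2}(2u+\eta)}+r_\eta(u),\qquad|r_\eta(u)|\le Cu^{-3/4}.$$

The two terms of order $1/u$ have cancelled.

Differentiating the kernels in $\eta$, and using $\|\Psi(\cdot,r)\|_{L^1}\le1/A$, gives $|r_\eta-r_0|\le C\eta u^{-2}$. Splitting the integral at $u=\eta^{4/5}$ yields $\int_0^1|r_\eta-r_0|\,du=O(\eta^{1/5})$. The substitution $y^2=u/(u+\eta)$ gives

$$\int_0^1\frac{\eta\sqrt u\,du}{(u+\eta)^{3/2}(2u+\eta)}=\int_0^1\frac{2y^2dy}{1+y^2}+O(\eta)=2-\frac\pi2+O(\eta).$$

Finally, $U_\eta=U_0+O(\eta)$. ∎

*Proof of Eq. (2).* Choose $0<\delta<\frac1{48}$ with $\int_0^1s^{-\delta}k(1,s)\,ds<B$. This is possible because the integral equals $B-A$ at $\delta=0$. By Eq. (14), $\int s^{-\delta}\nu(ds)<\infty$.

Equation (31) and Lemma 9 give $|\mathcal L[\mathbb E\xi](t)-A\gamma|\le Ct^{-\delta}$ for $t\ge2$. The left side is bounded for $t\le2$, so the estimate holds for all $t>0$. Since $\nu$ has mass $1/A$,

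$$|\mathbb E\xi_t-\gamma|\le C\int(ts)^{-\delta}\nu(ds)\le C't^{-\delta}.\qquad∎$$

### F. Limiting behavior of $\gamma$ for a weak force.

Fix $\rho$ and let $f\to0$. Equations (7), (8) and (12) give

$$\kappa=\frac{fc}\rho\sqrt{\frac2\pi}+O(f^2),\qquad\lambda=\frac c2+O(f),\qquad A,B=\rho+O(f^2),$$

$$\sigma(x_r+z,r)=\rho c+fc\,\operatorname{sgn}z\,\Big[1-(c-\rho)\operatorname{erf}\frac{|z|}{\sqrt{2r}}\Big]+O(f^2).$$

Also, $\nu=\delta_1/\rho+O(f^2)$ in total variation. At $f=0$ the increments of $W$ are stationary, so $D(u)\to(c/\rho)\sqrt{2u/\pi}$.

The constant part $\rho c$ of $\sigma$ contributes nothing to the atomic part of $J_0$, by oddness. Gaussian integration gives

$$\frac{J_0(u)}f\to\frac c{2\pi\rho u}\Big[1-(c-\rho)\sqrt{\frac u{2-u}}\,\Big],\qquad\frac12\,g_u''(d_u)D(u)\to-\frac c{2\pi\rho u}.$$

The error in Eq. (36) is here $O(fu^{-1/2})$, because the variation of $\sigma$ is $O(f)$ and $k$ has a factor $f^2$. The error in Eq. (35) is uniform in $f$. So the integrand in Eq. (34), divided by $f$, is at most $Cu^{-3/4}$ in absolute value. By dominated convergence, the integral is $-fc(c-\rho)/(4\rho)+o(f)$.

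Up to $o(f)$, the remaining terms are

$$U_0=a=fc\Big(\frac12+\frac c{\pi\rho}\Big),\qquad f\rho\,g(\kappa)D(1)=\frac{fc}\pi,\qquad\frac{f\lambda}{\pi B}\Big(2-\frac\pi2\Big)=\frac{fc}\rho\Big(\frac1\pi-\frac14\Big).$$

Their combination is $A\gamma=-f(c^2/\rho)(\frac12-\frac1\pi)+o(f)$. This is Eq. (3), and the theorem is proved. ∎

## V. Comparison with the dense gas.

This section is a consistency check and is not used in the proof. To first order in the vacancy concentration, the mean displacement is known at all times [10]:

$$\mathbb EX_t\simeq fc\,t\,e^{-t}\,[I_0(t)+I_1(t)]=fc\sqrt{2t/\pi}\,\big(1+O(1/t)\big).$$

Here $I_0$ and $I_1$ are modified Bessel functions. There is no constant term, so Eq. (34) should vanish at order $c$ for every force.

To this order we may set $A=B=1$, $\nu=\delta_1$ and $\lambda=2pqc$. The ingredients of Eq. (34) are then $U_0=a=fc/2$ and

$$J_0(u)=\frac f{\pi u}\Big[\lambda+(c-\lambda)\sqrt{\frac u{2-u}}\,\Big],\qquad D(u)=\sqrt{\frac2\pi}\,\Big[2\lambda\sqrt u+f^2c\,\big(1-\sqrt{1-u}\big)\Big].$$

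The integral in Eq. (34) equals $\frac f2(c-\lambda)-f^3c(\frac12-\frac1\pi)$. The terms add up to

$$f\Big(\frac12-\frac1\pi\Big)(c-2\lambda-f^2c),$$

which vanishes because $1-4pq=f^2$. For $q>0$ the cancellation requires the term with the factor $2-\pi/2$, which would be lost by setting $\eta=0$ inside the integral in Eq. (32).

## VI. Conclusions.

We have shown that the mean displacement of the driven tracer differs from $\sqrt{\alpha t}$ by a constant plus an error that decays as a power of time, at every force and concentration. There is no logarithmic correction. The constant combines the discreteness of the initial state with the mean effect of the fluctuations. For weak forces it is negative, so the tracer lags behind the hydrodynamic front.

For a general force, Eq. (34) gives $\gamma$ through the series (14) and explicit integrals, and we have not reduced it to standard special functions. The exponent $\delta$ provided by the proof is not expected to be optimal.
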